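# A Short Proof that Simple Groups of Rank at most 3 have Cohen–Macaulay Cohomology

Claude

*Autonomous unpublished manuscript*

## §0 INTRODUCTION

Throughout, $k=\mathbb F_2$ and cohomology has coefficients in $k$. The *rank* of a finite group is the largest $r$ for which it contains $(\mathbb Z/2)^r$. A graded $k$-algebra is *Cohen–Macaulay* ($CM$) of dimension $r$ if it is a finitely generated free module over a polynomial subalgebra on $r$ homogeneous generators. We call a finite group $CM$ when its cohomology ring is. This note gives a new proof of a theorem of Adem and Milgram [AM1].

THEOREM: *Every finite simple group of rank at most three is $CM$.* ∎

The original proof appears to be the only one in the literature. It treats $PSU_3(2^n)$ and the Suzuki groups directly, but for the harder cases it quotes complete calculations of cohomology rings: those of $SL_3(q)$, $SU_3(q)$, $G_2(q)$, ${}^3D_4(q)$, $M_{11}$, $M_{12}$ and $O'N$. The last two are each the subject of a long paper ([AMM], [AM2]).

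We use none of these calculations. We keep the group theory, namely the list of simple groups and the structure of their Sylow 2–subgroups. Beyond general facts, the cohomology we quote is classical: Nakaoka's formula for wreath products, the periodic ring $H^*(SL_2(q))$, and Quillen's theorem on extraspecial groups, which is applied to one group of order 64.

There are two ideas. First, apart from $O'N$, each of the harder groups has a subgroup of odd index whose cohomology restricts *onto* that of a familiar subgroup of index two. This settles them in a few lines (§1). Second, $Syl_2(O'N)$ is a quotient of a group of symmetries of the diamond crystal (§2). Its cohomology is therefore a summand of the equivariant cohomology of a 3–torus, which is controlled by a graph with two vertices and four edges (§3).

Some of the tools have earlier sources. Lemma 1.4 is due to Duflot [D], and the proof included here is that of [BH] and [AM1]. Lemma 3.3 is a form of Benson–Carlson duality ([BC], see also [Gr]). Amalgams were used to study sporadic groups in [AMM], and the cohomology of finite quotients of space groups was studied, for another purpose, by Carlson [C].

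## §1 REDUCTION TO THE O'NAN GROUP

By the work of Alperin, Brauer, Gorenstein, Lyons, Walter, O'Nan and Stroth (see [G], or [AM1, §1]), the nonabelian simple groups of rank at most three are those named below. We sort them by their Sylow 2–subgroups, for which see [G], [ABG] and [GH]. Here $q$ is odd and $C$ denotes a cyclic 2–group of order at least 4.

(1.1) THE GROUPS AND THEIR SYLOW 2–SUBGROUPS:

(a) $PSL_2(q)$ with $q\equiv\pm3 \pmod 8$ and $q>3$, $PSL_2(8)$, $J_1$, ${}^2G_2(3^{2n+1})$ with $n\ge1$: elementary abelian.

(b) $PSU_3(4)$, $PSU_3(8)$, $Sz(8)$: a group of pairs of elements of a field of characteristic 2, with product $(a,b)(a',b')=(a+a',\,b+b'+a^\theta a')$ for a field automorphism $\theta$.

(c) $PSL_2(q)$ with $q\equiv\pm1\pmod 8$, and $A_7$: dihedral, $D=C\rtimes\mathbb Z/2$.

(d) $PSL_3(q)$ with $q\equiv1\pmod4$, and $PSU_3(q)$ with $q\equiv3\pmod4$: $C\wr\mathbb Z/2$.

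(e) $G_2(q)$, ${}^3D_4(q)$, $M_{12}$: $(C\times C)\rtimes(\mathbb Z/2)^2$, where one generator inverts $C\times C$ and the other exchanges the factors.

(f) $PSL_3(q)$ with $q\equiv3\pmod4$, $PSU_3(q)$ with $q\equiv1\pmod4$, and $M_{11}$: semidihedral.

(g) $O'N$: the group of order $2^9$ presented in (2.1).

We use freely the finiteness theorems for group cohomology and equivariant cohomology [Q1], and the fact that a $CM$ algebra or module is free over every homogeneous system of parameters.

LEMMA 1.2: *Let $R\subset R'$ be a finite extension of connected Noetherian graded algebras which has an $R$-linear retraction. If $R'$ is $CM$, so is $R$. In particular, a finite group with a $CM$ subgroup of odd index is $CM$.*

PROOF: A system of parameters for $R$ is also one for $R'$. Over the polynomial algebra it generates, $R$ is a graded summand of a free module, hence free. For the last statement, the retraction is the transfer. ∎

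LEMMA 1.3: *Suppose that $N\triangleleft G$ and that $H^*(G)\to H^*(N)$ is onto. If $N$ and $G/N$ are $CM$, then so is $G$, and the dimensions add.*

PROOF: Let $\{a_i\}$ be a basis of $H^*(G/N)$ over $k[\eta_1,\dots,\eta_s]$, and $\{b_j\}$ a basis of $H^*(N)$ over $k[\zeta_1,\dots,\zeta_r]$. Lift the $b$'s and $\zeta$'s to $G$. By the Leray–Hirsch theorem, the products $a_ib_j$ form a basis of $H^*(G)$ over $k[\eta_1,\dots,\eta_s,\zeta_1,\dots,\zeta_r]$. ∎

LEMMA 1.4: (Duflot) *A finite 2–group $S$ whose involutions are all central is $CM$.*

PROOF: Let $Z$ be the subgroup generated by the involutions, and $x_1,\dots,x_r$ a basis of $H^1(Z)$. The Evens norm $\zeta_i\in H^*(S)$ of $x_i$ restricts to $x_i^{|S:Z|}$. The kernel of restriction to $Z$ is nilpotent [Q1], so $H^*(S)$ is finite over $P=k[\zeta_1,\dots,\zeta_r]$.

The multiplication $\mu:Z\times S\to S$ is a split epimorphism, so $\mu^*$ makes $H^*(S)$ a $P$-summand of $H^*(Z)\otimes H^*(S)$. Filter the latter by degree in the second factor. On the associated graded module $\zeta_i$ acts as $x_i^{|S:Z|}\otimes1$. Hence $H^*(Z)\otimes H^*(S)$ is free over $P$, and so is its summand. ∎

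PROPOSITION 1.5: *The groups in (a)–(f) are $CM$.*

PROOF: In cases (a)–(e) we show that the Sylow subgroup is $CM$, which suffices by 1.2.

**(a), (b).** Apply 1.4. In (b) we have $(a,b)^2=(0,a^\theta a)$, so every involution has $a=0$ and is central.

**(c).** Write $H^*(C)=\Lambda(y)\otimes k[x]$, with $|y|=1$ and $|x|=2$. The homomorphism $y$ extends to $D$, and $x$ is the restriction of $w_2$ of the standard representation of $D$ on the plane. So $H^*(D)\to H^*(C)$ is onto, and 1.3 applies.

**(d).** Nakaoka's formula [N] is an isomorphism of algebras, natural in the finite group $A$,
$$H^*(A\wr\mathbb Z/2)\cong H^*(\mathbb Z/2;\,H^*(A)\otimes H^*(A)).$$
Put $R=H^*(\mathbb Z/2;k[x_1,x_2])=k[\sigma_1,\sigma_2,u]/(u\sigma_1)$, where the $\sigma_i$ are the elementary symmetric functions and $|u|=1$. The involution permutes the basis $1,y_1,y_2,y_1y_2$ of $H^*(C)\otimes H^*(C)$ over $k[x_1,x_2]$. Therefore
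$$H^*(C\wr\mathbb Z/2)\cong R\oplus R\,y_1y_2\oplus k[x_1,x_2]\,y_1$$
as $R$-modules, with $u$ acting as zero on the last summand. Each summand is finitely generated and free over $k[\sigma_1+u^2,\sigma_2]$.

**(e).** The Sylow subgroup $S$ satisfies
$$C\wr\mathbb Z/2\ \subset\ S\ \subset\ D\wr\mathbb Z/2,$$
and the first inclusion has index two. Since $H^*(D)\to H^*(C)$ is a split surjection of vector spaces, Nakaoka's formula shows that $H^*(D\wr\mathbb Z/2)\to H^*(C\wr\mathbb Z/2)$ is onto. This map factors through $H^*(S)$, so 1.3 and (d) apply.

**(f).** Each of these groups has a subgroup $G_0=N\rtimes\mathbb Z/2$ of odd index with $N\cong SL_2(q)$. In $M_{11}$ take $GL_2(3)$. Otherwise take the $2\times2$ matrices (linear or unitary) of determinant $\pm1$, embedded by $g\mapsto \mathrm{diag}(g,\det g)$.

Recall that $H^*(N)=\Lambda(b)\otimes k[e]$ with $|b|=3$ and $|e|=4$ (see [AM3]). By 1.2 and 1.3 it is enough to extend $b$ and $e$ to $G_0$. In the spectral sequence of the extension, the only possible differential on $b$ lands in the bottom row, and it vanishes because the extension splits.

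For $e$, let $S$ be a Sylow 2–subgroup of $G_0$ and let $Q=S\cap N$, a generalized quaternion group. The semidihedral group $S$ has a 2–dimensional complex representation in which the central involution acts as $-1$. Its Chern class $c_2$ therefore restricts to the generator of $H^4(Q)=k$. Since $|N:Q|$ is odd, $\mathrm{tr}_Q^N$ is onto, and the double coset formula gives
$$\mathrm{res}^{G_0}_N\,\mathrm{tr}_S^{G_0}(c_2)=\mathrm{tr}_Q^N\,\mathrm{res}^S_Q(c_2)=e.\qquad∎$$

## §2 THE 2–SYLOW SUBGROUP OF $O'N$

From now on $S=Syl_2(O'N)$. We use its standard presentation ([A], [O]; compare [Ol]). The group $S$ has order $2^9$ and is generated by $\langle v_1,v_2,v_3\rangle\cong(\mathbb Z/4)^3$ and elements $s,t$, with relations

$$\begin{gathered}v_1^s=v_2,\quad v_2^s=v_3,\quad v_3^s=v_1v_2^{-1}v_3,\qquad v_1^t=v_3^{-1},\quad v_2^t=v_2^{-1},\quad v_3^t=v_1^{-1},\\ t^2=(st)^2=1,\qquad s^4=v_1v_3.\end{gathered}\tag{2.1}$$

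**A crystallographic model**

Let $L\subset\mathbb Z^3$ be the lattice of vectors with even coordinate sum, acting on $\mathbb R^3$ by translations. Let $V\cong(\mathbb Z/2)^2$ be the group of diagonal matrices in $SO(3)$. Put
$$p=(\tfrac12,\tfrac12,\tfrac12),\qquad \tau(\xi_1,\xi_2,\xi_3)=(-\xi_2,-\xi_1,-\xi_3),\qquad\rho(\xi)=p+\tau\xi .$$
Then $\rho$ is an involution exchanging $0$ and $p$. It normalizes $L\rtimes V$, since $p-vp\in L$ for all $v\in V$. Define
$$\Gamma=\langle L,V,\rho\rangle,\qquad W=\Gamma/L\cong V\rtimes\langle\tau\rangle .$$

LEMMA 2.2: $S\cong\Gamma/4L$.

PROOF: Take the basis $v_1=(0,1,1)$, $v_2=(1,0,1)$, $v_3=(0,-1,1)$ of $L$, and let $t=\mathrm{diag}(-1,1,-1)$ and $s=\rho t$. Then
$$s(\xi)=(\tfrac12-\xi_2,\ \tfrac12+\xi_1,\ \tfrac12+\xi_3)$$
is a screw motion whose fourth power is translation by $(0,0,2)=v_1+v_3$. On translations, $(a,b,c)^s=(b,-a,c)$ and $(a,b,c)^t=(-a,b,-c)$. So the relations (2.1) hold. These elements generate $\Gamma$, and $|\Gamma/4L|=2^9$. ∎

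**Passing to a smaller group**

The lattice $2\mathbb Z^3$ lies between $4L$ and $L$ and is normal in $\Gamma$. Put
$$F=2\mathbb Z^3/4L,\qquad \Delta=F\rtimes W,\qquad T=\mathbb R^3/L .$$
The group $W=\Gamma/L$ acts on the torus $T$, with $\tau$ acting as $\rho$. We let $\Delta$ act on $T$ through $W$.

PROPOSITION 2.3: *If the ring $H^*_\Delta(T)$ is $CM$, then so is $H^*(S)$.*

PROOF: The group $S$ acts on the torus $X=\mathbb R^3/2\mathbb Z^3$. We first show that $H^*_S(X)\cong H^*_\Delta(T)$. Let $\pi\subset S\times\Gamma$ consist of the pairs whose entries have the same image in $\Gamma/2\mathbb Z^3$, and let $\pi$ act on $\mathbb R^3$ through $\Gamma$. The kernel of $\pi\to S$ is $2\mathbb Z^3$, which acts freely with quotient $X$. Hence $H^*(\pi)\cong H^*_S(X)$.

The other projection $\pi\to\Gamma$ has kernel $F$ and is split by the diagonal, so $\pi=F\rtimes\Gamma$. The subgroup $L$ of this copy of $\Gamma$ centralizes $F$, so it is normal in $\pi$, and $\pi/L=\Delta$. It acts freely on $\mathbb R^3$ with quotient $T$. Hence $H^*(\pi)\cong H^*_\Delta(T)$ as well. Both are ring isomorphisms.

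By 1.2, it remains to find an $H^*(S)$-linear retraction $H^*_S(X)\to H^*(S)$. Since $4L\subset4\mathbb Z^3$, the group $S$ also acts on $(\mathbb R/4\mathbb Z)^3$, by isometries of the three circles and permutations of them. This gives a homomorphism $S\to O(2)\wr\Sigma_3$, under which $X=(\mathbb{RP}^1)^3$ with its natural action. So the sum of the three tautological line bundles on $X$ is an $S$-equivariant bundle. Its class $w_3\in H^3_S(X)$ restricts to the generator of $H^3(X)$, and integration along the fibre gives the retraction $a\mapsto\int_X w_3\,a$. ∎

## §3 THE EQUIVARIANT COHOMOLOGY OF THE TORUS

Let $Y\subset T$ be the image of the four segments $[0,vp]$, $v\in V$. It is a graph with two vertices, $0$ and $p$, joined by four edges. (Its preimage in $\mathbb R^3$ is the diamond crystal.) The three nonzero vectors $p-vp$ form a basis of $L$, so

$$H^i(T)\longrightarrow H^i(Y)\ \text{ is an isomorphism for } i=0,1.\tag{3.1}$$

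The group $V$ fixes both vertices and permutes the edges freely, while $\rho$ reverses $[0,p]$. Thus $Y$ is $W$-invariant, and the half-edge $[0,p/2]$ is a fundamental domain. In $\Delta$, the stabilizer of this half-edge is $F$, and the stabilizers of its endpoints are
$$\Delta_1=F\rtimes V,\qquad\Delta_2=F\rtimes\langle\tau\rangle .$$

LEMMA 3.2: *$H^*_\Delta(Y)$ is a Cohen–Macaulay $H^*(\Delta)$-module of dimension 3.*

PROOF: Let $f_i\in F$ be the class of twice the $i$-th standard basis vector. Then $2f_1=2f_2=2f_3$ is an element $z$ of order two, and
$$F=\langle f_3\rangle\times\langle f_1+f_3\rangle\times\langle f_2+f_3\rangle\cong\mathbb Z/4\times\mathbb Z/2\times\mathbb Z/2 .$$
The involution $\tau$ inverts the first factor and exchanges the other two. Accordingly
$$H^*(F)=\Lambda(y)\otimes k[x,u_1,u_2],\qquad |y|=|u_i|=1,\quad|x|=2,$$
where $\tau$ fixes $x$ and $y$ and exchanges $u_1$ and $u_2$. Put $\sigma_1=u_1+u_2$ and $\sigma_2=u_1u_2$. We show that each $\Delta_i$ is $CM$ of dimension 3, and find the image $R_i$ of $H^*(\Delta_i)\to H^*(F)$.

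**The group $\Delta_2$.** It maps onto each of the dihedral groups $\mathbb Z/4\rtimes\langle\tau\rangle$ and $(\mathbb Z/2)^2\rtimes\langle\tau\rangle$. The classes $x,y$ extend to the first, and $\sigma_1,\sigma_2$ extend to the second. So the image is the whole ring of $\tau$-invariants,
$$R_2=\Lambda(y)\otimes k[x,\sigma_1,\sigma_2].$$
By 1.3, applied to $N=\langle f_3\rangle$, the group $\Delta_2$ is $CM$ of dimension 3.

**The group $\Delta_1$.** Quillen's theorem [Q2] states the following. Let $E$ be a central extension of an elementary abelian 2–group $U$ by $\mathbb Z/2$, and let $h$ be the codimension of a maximal subspace of $U$ on which the squaring form $U\to\mathbb Z/2$ vanishes. Then
$$H^*(E)\cong H^*(U)/(\text{a regular sequence of length }h)\otimes k[\zeta],$$
where $\zeta$ is any class of degree $2^h$ with nonzero restriction to $\mathbb Z/2$.

Here $\Delta_1/\langle z\rangle\cong(\mathbb Z/2)^5$. If $v=\mathrm{diag}((-1)^{b_1},(-1)^{b_2},(-1)^{b_3})\in V$, the square of $(\sum a_if_i,\,v)$ is $\sum a_i(1+b_i)z$. As $b_3=b_1+b_2$ mod 2, the squaring form is
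$$(a_1+a_2+a_3)^2+b_1(a_1+a_3)+b_2(a_2+a_3).$$
So $h=3$, and $\Delta_1$ is $CM$ of dimension $5-3+1=3$.

Write $x=c_1(\chi)$, where $\chi$ is a faithful character of the factor $\mathbb Z/4$ of $F$. Since $\chi(z)=-1$, we may take $\zeta=c_4(\mathrm{Ind}_F^{\Delta_1}\chi)$. Its restriction to $F$ is $c=\prod_{v\in V}v^*x$. Also $H^1(\Delta_1)\to H^1(F)$ is onto, because $2F=\langle z\rangle$. Thus
$$R_1=\Lambda(y)\otimes k[c,u_1,u_2].$$
Each character $v^*\chi/\chi$ is real, so $v^*x-x$ is the square of a class of degree one, and lies in $k[u_1,u_2]$. Moreover $c$ is $\tau$-invariant, as $\tau$ fixes $x$ and normalizes $V$. Hence $c$ is a monic polynomial of degree 4 in $x$ over $k[\sigma_1,\sigma_2]$.

**The Mayer–Vietoris sequence.** This takes the form
$$0\to\mathrm{coker}\,\varphi\to H^*_\Delta(Y)\to\ker\varphi\to0,\qquad\varphi:H^*(\Delta_1)\oplus H^*(\Delta_2)\to H^*(F),$$
where the first map raises degrees by one. Put $R=\Lambda(y)\otimes k[c,\sigma_1,\sigma_2]$. Then $H^*(F)$ is free over $R$ on the monomials
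$$u_1^ix^j,\qquad 0\le i\le1,\quad0\le j\le3 .$$
Those with $j=0$ span $R_1$, and those with $i=0$ span $R_2$. Therefore $\mathrm{coker}\,\varphi$ is free over $R$ on $u_1x,\ u_1x^2,\ u_1x^3$. The ring $H^*(\Delta)$ acts on it through a finite map to $R_1\cap R_2=R$, so it has depth 3 over $H^*(\Delta)$.

In a short exact sequence of finitely generated modules, if the quotient and one other term have depth at least 3, so does the third. Now $H^*(F)$, $H^*(\Delta_1)$ and $H^*(\Delta_2)$ have depth 3. It follows in turn that $\mathrm{im}\,\varphi$, $\ker\varphi$ and $H^*_\Delta(Y)$ have depth at least 3. All these modules have dimension at most 3. ∎

The graph accounts for half of the cohomology of the torus, and duality supplies the other half. We write $(-)^\vee$ for the $k$-linear dual.

LEMMA 3.3: *Let $G$ be a finite 2–group, $K$ a bounded complex of finite-dimensional $kG$-modules, and $\zeta_1,\dots,\zeta_r\in H^*(G)$ homogeneous classes of positive degree. If $H^*(G;K)$ is finitely generated and free over the polynomial ring $P=k[\zeta_1,\dots,\zeta_r]$, then so is $H^*(G;K^\vee)$.*

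PROOF: We work in the derived category of $kG$. Let $B_n$ be the tensor product of the cones of the $r$ maps $\zeta_i^n:k[-n|\zeta_i|]\to k$. It is self-dual up to a shift. Put $P_n=P/(\zeta_1^n,\dots,\zeta_r^n)$, and let $m$ be the rank of $H^*(G;K)$ over $P$. The long exact sequences of the cones show that $H^*(G;K\otimes B_n)$ is free of rank $m$ over $P_n$.

In particular it is finite-dimensional. As $G$ is a 2–group, the minimal injective resolution $I$ of $K\otimes B_n$ is then a bounded complex of finitely generated free modules. For such complexes the norm map gives an isomorphism $(I^\vee)^G=(I_G)^\vee\cong(I^G)^\vee$. It is natural in $I$, hence $P$-linear on cohomology. So $H^*(G;K^\vee\otimes B_n)$ is, up to a shift, the dual of $H^*(G;K\otimes B_n)$. Since $P_n$ is a self-dual $P_n$-module, $H^*(G;K^\vee\otimes B_n)$ is also free of rank $m$ over $P_n$.

The cone of the natural map $k\to B_n$ has cohomology only in degrees $\ge n-1$. So the $P$-linear map
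$$H^*(G;K^\vee)\longrightarrow H^*(G;K^\vee\otimes B_n)$$
is an isomorphism in degrees below $n-d$, with $d$ independent of $n$. Letting $n\to\infty$, we see that the $P$-module $H^*(G;K^\vee)$, which is bounded below, has at most $m$ minimal generators and no relations among them. ∎

PROPOSITION 3.4: *The ring $H^*_\Delta(T)$ is $CM$.*

PROOF: Choose a $W$-invariant triangulation of $(T,Y)$ and subdivide it barycentrically. Let $J$ and $K$ be the cochain complexes of $T$ and $Y$. In the derived category of $kW$, consider the truncation triangle
$$J_{\le1}\longrightarrow J\longrightarrow J_{\ge2},$$
whose outer terms carry the cohomology of $T$ in degrees $0,1$ and $2,3$ respectively. By (3.1), the composite $J_{\le1}\to J\to K$ is an isomorphism, so the triangle splits.

Cap product with the mod 2 fundamental cycle is a $W$-equivariant quasi-isomorphism $J\to J^\vee[-3]$. Truncating it gives $J_{\ge2}\cong(J_{\le1})^\vee[-3]$. Hence $J\cong K\oplus K^\vee[-3]$, and
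$$H^*_\Delta(T)\cong H^*(\Delta;K)\oplus H^{*-3}(\Delta;K^\vee)$$
as $H^*(\Delta)$-modules.

The first summand is $H^*_\Delta(Y)$. By 3.2 it is finitely generated and free over $k[\zeta_1,\zeta_2,\zeta_3]$, where $\zeta_1,\zeta_2,\zeta_3\in H^*(\Delta)$ is any homogeneous system of parameters for this module. By 3.3, so is the second summand. ∎

COROLLARY 3.5: *The groups $Syl_2(O'N)$ and $O'N$ are $CM$.*

PROOF: Combine 3.4, 2.3 and 1.2. ∎

## §4 CONCLUSION AND REMARKS

Groups of prime order are clearly $CM$. The nonabelian simple groups of rank at most three are listed in (1.1), and 1.5 and 3.5 cover that list. This proves

THEOREM 4.1: *For every finite simple group $G$ of rank at most three, $H^*(G;\mathbb F_2)$ is Cohen–Macaulay.* ∎

REMARK 4.2: The Sylow 2–subgroups of all the groups $PSU_3(2^n)$ and $Sz(2^{2n+1})$ have the form given in (1.1)(b). So, as in [AM1], Lemma 1.4 shows that these groups are $CM$ whatever their rank.

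REMARK 4.3: Outside case (f), the proof shows that the Sylow 2–subgroup itself is $CM$, and hence so is every finite group with that Sylow subgroup. Case (f) must be treated differently, since semidihedral groups are not $CM$.
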